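\documentclass{article}
\usepackage[text={16.5cm,24cm},centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[breaklinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\fJ}{\mathfrak{J}_2}
\newcommand{\fR}{\mathfrak{R}_1}
\newcommand{\su}{\mathfrak{su}(1,1)}

\title{An elementary derivation of the dynamical algebra\\ of the generic superintegrable model on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that the rank two Jacobi algebra $\fJ$ is the dynamical algebra of the generic superintegrable model on $S^2$. The defining relations are deduced from one computation with a triple product of vectors. The matrix elements of the two position operators come from a single three-term recurrence in one variable, and those of the remaining constant of motion follow by projection on an energy level. Irreducibility results from the positivity of the norm. No recoupling coefficients are used, and the only special functions required are the univariate Jacobi polynomials.
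\end{abstract}

\section{Introduction}

Two algebras are attached to a quantum superintegrable system. The \textit{symmetry algebra} is generated by the constants of motion and acts inside each energy level. A \textit{dynamical algebra} is a larger one, for which all the levels together form one irreducible module. In two dimensions the generic model on the sphere has a special place, because the other second order systems are among its limits \cite{KMP13}. Its symmetry algebra is the rank one Racah algebra $\fR$ \cite{KMP07,GVZ}.

Cramp\'e, Labriet, Morey, Tsujimoto, Vinet and Zhedanov \cite{source} have shown that the rank two Jacobi algebra $\fJ$ is a dynamical algebra of this model, and have determined the corresponding representation and wavefunctions. They construct the states as distributional vectors in a product of three discrete series of $\su$. The generators are then made to act with the help of Laguerre, Hahn and Racah polynomials and of a list of contiguity relations.

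A more direct proof can be assembled from works on the orthogonal polynomials of the triangle \cite{Koo75}. In \cite{rank2}, where $\fJ$ was introduced, the relations are found by evaluating the double commutators of partial differential operators in turn, and the nine-term recurrence is drawn from contiguity relations of the Jacobi polynomials; see also \cite{pentagon}. Iliev \cite{Iliev17,Iliev18} transfers the model to the simplex, describes its symmetries by Racah difference operators, and uses these to prove that each level is irreducible.

The purpose of this note is to shorten both routes. All the relations will come from one vector identity, without composing any second order partial differential operators. All the matrix elements will come from the recurrence relation of the Jacobi polynomials and one further three-term recurrence, with no appeal to contiguity relations or to Racah polynomials. The irreducibility of the $\fJ$-module will require no matrix element at all.

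The statements themselves are not new, and several of the tools have precedents. When no index is $0$, the identities of Lemma \ref{lem:vec} are a symmetrized form of Racah algebra relations found in \cite{CGPV}. We obtain the position operators by adding a constant null vector, which is in line with the known contraction of the rank two Racah algebra to $\fJ$ (see \cite{CPV}). Lemma \ref{lem:rad} adapts the textbook proof of the three-term recurrence; leading coefficients and norms were used in a similar way for bivariate polynomials in \cite{MPP}, with three cases that are here treated as one. The projection in Proposition \ref{prop:L3} imitates the double commutator proof of the Land\'e formula \cite{CS}.

\subsection{The model and the result}

Let $(a_1,a_2,a_3)=(a,b,c)$ with $a,b,c>-1$, which is the range covered by the discrete series in \cite{source}, and put $s=a+b+c$. On the octant $x_1,x_2,x_3>0$ of the unit sphere, with its area measure $d\mu$, the Hamiltonian is
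\begin{equation}
\cH=-\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2+\sum_{i=1}^3\frac{g_i}{x_i^2},\qquad g_i=a_i^2-\tfrac14 .
\end{equation}
We write $(x,y,z)=(x_1^2,x_2^2,x_3^2)$ and denote by $\Pi$ the space of complex polynomial functions on the triangle $x+y+z=1$, $x,y,z\ge0$. The behaviour at the boundary is fixed by taking $\Psi_0\Pi$ as the domain of $\cH$, where
\begin{equation}
\Psi_0=2\,x_1^{a+\frac12}x_2^{b+\frac12}x_3^{c+\frac12}.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, introduce
\begin{equation}\label{gens}
X_i=x_i^2,\qquad
L_k=\frac14\Big((x_i\partial_j-x_j\partial_i)^2-g_i\frac{x_j^2}{x_i^2}-g_j\frac{x_i^2}{x_j^2}-\frac12\Big)+\frac{(a_i+1)(a_j+1)}{2},
\end{equation}
and $L=L_1+L_2+L_3$. Summing \eqref{gens} on the unit sphere gives
\begin{equation}\label{HL}
\cH=-4L+(s+2)^2-\tfrac14 .
\end{equation}
With the univariate polynomials $J_q^{(\alpha,\beta)}$ of Appendix \ref{app:B}, whose squared norms are $h_q^{(\alpha,\beta)}$, the two-variable Jacobi polynomials are
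\begin{equation}\label{Jnk}
J_{n,k}=J_{n-k}^{(a,\,2k+b+c+1)}(x)\,(1-x)^k\,J_k^{(b,c)}\Big(\frac{y}{1-x}\Big),\qquad 0\le k\le n .
\end{equation}

\begin{theo}\label{main}
Let $a,b,c>-1$.
\begin{enumerate}
\item[(i)] The operators $L,L_1,L_3,X_1,X_3$ obey the relations of $\fJ$ listed in Appendix \ref{app:A}. In particular, $L_1$ and $L_3$ commute with $\cH$ and obey the relations of $\fR$.
\item[(ii)] These five operators are symmetric on $\Psi_0\Pi$, and $\cH$ is essentially self-adjoint. The functions $\Psi_0J_{n,k}$ diagonalize $\cH$ and $L_1$ and form an orthogonal basis of $L^2(d\mu)$. Their energies are $E_n=(2n+s+2)^2-\frac14$ and their squared norms are $h_{n-k}^{(a,2k+b+c+1)}h_k^{(b,c)}$.
\item[(iii)] In this basis the generators act by the formulas \eqref{eig}, \eqref{actX} and \eqref{actL3}.
\item[(iv)] The span $\Psi_0\Pi$ of the energy eigenstates is an irreducible $\fJ$-module. Each energy level is an irreducible $\fR$-module.
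\end{enumerate}
\end{theo}

\subsection{Outline}

Section \ref{sec:2} expresses the operators through $\su$ and moves them to the triangle. Part (i) of the theorem is proved in Section \ref{sec:3} and part (ii) in Section \ref{sec:4}. Section \ref{sec:5} contains parts (iii) and (iv), together with the ladder operators. After a brief conclusion, Appendix \ref{app:A} gives the presentation of $\fJ$ and Appendix \ref{app:B} states the classical formulas that are quoted.

\section{The model in terms of $\su$}\label{sec:2}

\subsection{Three commuting copies}

Following \cite{GVZ}, attach to each coordinate of $\mathbb R^3$ the operators
\begin{equation}
X_i=x_i^2,\qquad D_i=\tfrac12x_i\partial_i+\tfrac14,\qquad B_i=\tfrac14\big(\partial_i^2-g_ix_i^{-2}\big).
\end{equation}
On the powers $v_q=x_i^{2q+a_i+1/2}$ they act by
\begin{equation}\label{powers}
X_iv_q=v_{q+1},\qquad D_iv_q=\big(q+\tfrac{a_i+1}{2}\big)v_q,\qquad B_iv_q=q(q+a_i)v_{q-1}.
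\end{equation}
From this one reads the commutation relations and the value of the Casimir element:
\begin{equation}\label{sl2}
[D_i,X_i]=X_i,\quad [D_i,B_i]=-B_i,\quad [B_i,X_i]=2D_i,\qquad \{X_i,B_i\}-2D_i^2=\tfrac12(1-a_i^2),
\end{equation}
where braces denote the anticommutator. The usual generators of $\su$ are $J_0=\frac14X-B$ and $J_\pm=\frac14X+B\mp D$. Expanding the square in \eqref{gens} shows that
\begin{equation}\label{Lk}
L_k=X_iB_j+B_iX_j-2D_iD_j+\tfrac12(a_i+1)(a_j+1).
\end{equation}

\subsection{Passage to the triangle}

Since $dx\,dy=4x_1x_2x_3\,d\mu$, the map $f\mapsto\Psi_0f$ is unitary from the $L^2$ space of the triangle with scalar product
\begin{equation}\label{scal}
\langle f,g\rangle=\int \bar f g\;x^ay^bz^c\,dx\,dy
\end{equation}
onto $L^2(d\mu)$. From now on each operator $W$ is replaced by $\Psi_0^{-1}W\Psi_0$, under the same name. By \eqref{powers} we then have $X_1=x$, $D_1=x\partial_x+\frac{a+1}2$, $B_1=x\partial_x^2+(a+1)\partial_x$, and likewise for $y$ and $z$. Formula \eqref{Lk} becomes
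\begin{equation}\label{L1}
L_1=yz(\partial_y-\partial_z)^2+\big((b+1)z-(c+1)y\big)(\partial_y-\partial_z).
\end{equation}
The operators $L_2$ and $L_3$ are obtained by permuting the pairs $(x,a)$, $(y,b)$, $(z,c)$. They all differentiate along the plane $x+y+z=1$ and thus act on $\Pi$.

\section{The relations of the symmetry and dynamical algebras}\label{sec:3}

\subsection{Scalar products of four vectors}

Add a fourth index by setting $X_0=D_0=0$ and $B_0=1$. For $i,j\in\{0,1,2,3\}$, define
\begin{equation}
S_i=\tfrac1{\sqrt2}\big(X_i+B_i,\ \mathrm i(X_i-B_i),\ 2\mathrm iD_i\big),\qquad
P_{ij}=S_i\cdot S_j=X_iB_j+B_iX_j-2D_iD_j .
\end{equation}
The vector $S_0$ is constant, and components of different vectors commute. With summation over repeated Greek indices, \eqref{sl2} says that $[S_i^\alpha,S_i^\beta]=\sqrt2\,\epsilon_{\alpha\beta\gamma}S_i^\gamma$ for $i\ne0$. The positions and the constants of motion are now objects of the same kind: by \eqref{sl2} and \eqref{Lk}, for $\{i,j,k\}=\{1,2,3\}$,
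\begin{equation}\label{dict}
\begin{aligned}
P_{00}&=0,&\qquad P_{ij}&=L_k-\tfrac12(a_i+1)(a_j+1),\\
P_{0i}&=X_i,& P_{ij}+P_{jj}&=L_k-\tfrac12(a_i+a_j)(a_j+1).
\end{aligned}
\end{equation}

\begin{lemm}\label{lem:vec}
Let $i,j\neq0$, and let different letters take different values, except that $k=l=0$ is allowed. Then
\begin{align}
[P_{ij},P_{ik}+P_{jk}]&=0,\label{V0}\\
[[P_{ij},P_{ik}],P_{il}]&=\{P_{ik},P_{jl}\}-\{P_{ij},P_{kl}\},\label{V1}\\
[[P_{ij},P_{ik}],P_{ij}]&=\{P_{ik},P_{ij}+P_{jj}\}-\{P_{jk},P_{ij}+P_{ii}\}.\label{V2}
\end{align}
\end{lemm}

\begin{proof}
The commutator $[P_{ij},P_{ik}]=\sqrt2\,\epsilon_{\alpha\beta\gamma}S_i^\alpha S_j^\beta S_k^\gamma$ is a triple product. It is odd under $i\leftrightarrow j$, which gives \eqref{V0}.

If $U,U'$ commute with $V,V'$, then $2[UV,U'V']=[U,U']\{V,V'\}+\{U,U'\}[V,V']$. Therefore, for $l$ as in the statement and also for $l=j$,
\begin{equation*}
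[[P_{ij},P_{ik}],P_{il}]=\tfrac1{\sqrt2}\,\epsilon_{\alpha\beta\gamma}\Big([S_i^\alpha,S_i^\mu]\{S_j^\beta,S_l^\mu\}+\{S_i^\alpha,S_i^\mu\}[S_j^\beta,S_l^\mu]\Big)S_k^\gamma .
\end{equation*}
Since $\epsilon_{\alpha\beta\gamma}\epsilon_{\alpha\mu\nu}=\delta_{\beta\mu}\delta_{\gamma\nu}-\delta_{\beta\nu}\delta_{\gamma\mu}$, the first term equals
\begin{equation*}
S_i^\gamma\{S_j^\beta,S_l^\beta\}S_k^\gamma-S_i^\beta\{S_j^\beta,S_l^\gamma\}S_k^\gamma=\{P_{ik},P_{jl}\}-\{P_{ij},P_{kl}\}.
\end{equation*}
If $l\ne j$, the second term vanishes and we get \eqref{V1}. If $l=j$, the second term is minus the first one with $i$ and $j$ exchanged, and we get \eqref{V2}.
\end{proof}

\subsection{The Racah and Jacobi relations}

\begin{prop}\label{prop:rel}
Relations \eqref{A1}--\eqref{A8} hold on $\Pi$, and so do their images under any simultaneous permutation of the indices $1,2,3$ and of the parameters $a,b,c$.
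\end{prop}

\begin{proof}
The construction is invariant under these permutations, so each relation, once proved, may be used in its permuted forms.

The $X_i$ commute with each other, and $L_k$ commutes with $X_k$ by \eqref{Lk}. By \eqref{V0}, $L_k$ also commutes with $L_i+L_j$ and with $X_i+X_j$. This proves \eqref{A1} and shows that $[L_1,L_3]=[L_3,L_2]$.

Now write \eqref{V1} for $(i,j,k,l)=(1,2,0,0),(1,2,3,0)$ and \eqref{V2} for $(i,j,k)=(1,2,0),(2,3,1)$:
\begin{align*}
[[L_3,X_1],X_1]&=\{X_1,X_2\},\\
[[L_3,L_2],X_1]&=\{P_{13},X_2\}-\{P_{12},X_3\},\\
[[L_3,X_1],L_3]&=\{X_1,P_{12}+P_{22}\}-\{X_2,P_{12}+P_{11}\},\\
[[L_1,L_3],L_1]&=\{P_{12},P_{23}+P_{33}\}-\{P_{13},P_{23}+P_{22}\}.
\end{align*}
After the substitution \eqref{dict}, these four lines are \eqref{A2}--\eqref{A5}.

The other relations follow by addition, since $[L,X_1]=[L_2,X_1]+[L_3,X_1]$. From \eqref{A2} we get $[[L,X_1],X_1]=2X_1(X_2+X_3)$. As $X_3$ commutes with $[L_3,X_1]$ and $X_1+X_3$ commutes with $[L_2,X_1]$, we also get $[[L,X_1],X_3]=-[[L_2,X_1],X_1]=-2X_1X_3$. This is \eqref{A6}.

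Next, \eqref{V1} for $(i,j,k,l)=(1,3,0,2)$ reads
\begin{equation*}
[[L_2,X_1],L_3]=\{X_1,L_1\}-\{X_2,L_2\}-(c+1)\big((b+1)X_1-(a+1)X_2\big),
\end{equation*}
and its sum with \eqref{A4} is \eqref{A7}. Finally, $L_1$ commutes with $[L,X_1]$. Adding \eqref{A7} to its image under $2\leftrightarrow3$ thus gives
\begin{equation*}
[[L,X_1],L]=\{X_1,L+L_1\}-\{1-X_1,L-L_1\}-(s+1)\big((s+3)X_1-(a+1)\big),
\end{equation*}
which is \eqref{A8}.
\end{proof}

In view of \eqref{HL}, this establishes part (i) of Theorem \ref{main}.

\begin{rema}
The proof uses only \eqref{sl2}, \eqref{Lk} and the value $1$ of the element $X_1+X_2+X_3$, which commutes with all the generators. It therefore applies equally to the abstract realization of $\fJ$ in $\su^{\otimes3}$ considered in \cite{source}.
\end{rema}

\section{The energy eigenstates}\label{sec:4}

\begin{notation}
To a pair $0\le k\le n$ we associate
\begin{equation}
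m=n-k,\qquad K=2k+b+c+1,\qquad p=m+K,\qquad N=2n+s+2=m+p+a+1 .
\end{equation}
We denote by $\Pi_n$ the polynomials of degree at most $n$, by $V_n$ the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$, and by $\pi_n$ the orthogonal projection on $V_n$.
\end{notation}

In the coordinates $t=1-x$ and $u=y/t$, the measure in \eqref{scal} is the product of $t^{b+c+1}(1-t)^a\,dt$ and $u^b(1-u)^c\,du$ on $[0,1]^2$. We write $(\,\cdot\,,\cdot\,)$ for the scalar product given by the first factor. The polynomials \eqref{Jnk} factorize as well:
\begin{equation}\label{sep}
J_{n,k}=r_{n,k}(t)\,J_k^{(b,c)}(u),\qquad r_{n,k}(t)=t^kJ_m^{(a,K)}(1-t),\qquad (r_{n,k},r_{n',k})=h_m^{(a,K)}\delta_{nn'},
\end{equation}
the last equality being \eqref{B2}.

\begin{prop}\label{prop:basis}
The polynomials $J_{n,0},\dots,J_{n,n}$ form an orthogonal basis of $V_n$, with squared norms $h_m^{(a,K)}h_k^{(b,c)}$. The operators $L_i$ are symmetric on $\Pi$, and
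\begin{equation}\label{eig}
LJ_{n,k}=\lambda_nJ_{n,k},\quad \lambda_n=-n(n+s+2),\qquad L_1J_{n,k}=-k(k+b+c+1)J_{n,k}.
\end{equation}
\end{prop}

\begin{proof}
The orthogonality and the norms follow from \eqref{sep} and \eqref{B2}. Since $J_{n,k}\in\Pi_n$, counting dimensions gives the first assertion.

We have $\partial_y-\partial_z=t^{-1}\partial_u$, so \eqref{L1} is the Jacobi operator \eqref{B3} in the variable $u$. This gives the eigenvalues of $L_1$. Being real and diagonal in an orthogonal basis, $L_1$ is symmetric. By permutation, so are $L_2$ and $L_3$.

Let $X,D,B$ be the sums of the $X_i,D_i,B_i$ over $i=1,2,3$. Then $\sum_{i,j=1}^3P_{ij}=2XB-2D(D-1)$, and $D=\mathcal E+\frac{s+3}2$ with $\mathcal E=x\partial_x+y\partial_y+z\partial_z$. Hence
\begin{equation*}
L=XB-\mathcal E(\mathcal E+s+2),
\end{equation*}
with no additive constant because both sides annihilate $1$. Every element of $\Pi_n$ is the restriction to $X=1$ of a homogeneous polynomial of degree $n$, and $B$ lowers the degree. Thus $L-\lambda_n$ maps $\Pi_n$ into $\Pi_{n-1}$. As $L$ is symmetric and preserves each $\Pi_n$, it preserves $V_n$. Therefore $L=\lambda_n$ on $V_n$.
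\end{proof}

Polynomials are dense in the $L^2$ space of the triangle, so the $\Psi_0J_{n,k}$ are complete. By \eqref{HL} they are eigenfunctions of $\cH$ with the real eigenvalues $E_n$, and $\cH$ is hence essentially self-adjoint. Since $\lambda_n-\lambda_{n+1}=N+1>0$, the energy levels are exactly the spaces $\Psi_0V_n$. The $X_i$ are clearly symmetric, and part (ii) is proved.

\section{The representation of $\fJ$ on the eigenstates}\label{sec:5}

In the formulas below, a term is omitted when its indices $(n',k')$ violate $0\le k'\le n'$. Since $N>1$ for $n\ge1$ and $K>1$ for $k\ge1$, a denominator can vanish only for $n=0$ or $k=0$. In those cases the offending factor cancels against the numerator, and this cancellation is understood. The $J_{n,k}$ depend polynomially on $a,b,c$, so it suffices to prove the formulas for generic parameters.

\subsection{A recurrence in one variable}

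The scalar product $(\,\cdot\,,\cdot\,)$ does not depend on $k$. For this reason the usual proof of the three-term recurrence still works when $k$ is allowed to change by one.

\begin{lemm}\label{lem:rad}
For each $\tau\in\{-1,0,1\}$ with $k+\tau\ge0$,
\begin{equation}\label{rad}
t\,r_{n,k}=\sum_{\sigma=-1}^{1}\rho_{\sigma,\tau}\;r_{n+\sigma,k+\tau},
\end{equation}
where $\rho_{\sigma,\tau}$ is given by the table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ccc}
 &\tau=-1&\tau=0&\tau=1\\ \hline
\sigma=1&\dfrac{(m+1)(m+2)}{N(N+1)}&\dfrac{(m+1)(p+a+1)}{N(N+1)}&\dfrac{(p+a+1)(p+a+2)}{N(N+1)}\\
\sigma=0&\dfrac{2(m+1)p}{N^2-1}&\dfrac12+\dfrac{K^2-a^2}{2(N^2-1)}&\dfrac{2(m+a)(p+a+1)}{N^2-1}\\
\sigma=-1&\dfrac{(p-1)p}{N(N-1)}&\dfrac{(m+a)p}{N(N-1)}&\dfrac{(m+a-1)(m+a)}{N(N-1)}
\end{array}
\end{equation}
\end{lemm}

\begin{proof}
Write $r_{n,k}=\ell_{n,k}(t^n-d_{n,k}t^{n-1}+\cdots)$ and $e_{n,k}=(r_{n,k},r_{n,k})/\ell_{n,k}$. From \eqref{B1} and \eqref{B2},
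\begin{equation}\label{lde}
\ell_{n,k}=\frac{\Gamma(N)}{m!\,\Gamma(p+a+1)},\qquad d_{n,k}=\frac{mp}{N-1},\qquad e_{n,k}=\frac{\Gamma(m+a+1)\Gamma(p+1)}{\Gamma(N+1)} .
\end{equation}
The polynomials $r_{k,k},\dots,r_{n,k}$ are an orthogonal basis of the span of $t^k,\dots,t^n$. In particular $r_{n,k}$ is orthogonal to $t^k,\dots,t^{n-1}$, and $(r_{n,k},t^n)=e_{n,k}$.

Put $j=k+\tau$. Because $j\le k+1$, the polynomial $t\,r_{n,k}$ lies in the span of $t^j,\dots,t^{n+1}$ and can be expanded over the $r_{n',j}$ with $n'\le n+1$. Because $k\le j+1$, the polynomial $t\,r_{n',j}$ lies in the span of $t^k,\dots,t^{n'+1}$. Hence $(t\,r_{n,k},r_{n',j})=(r_{n,k},t\,r_{n',j})$ vanishes for $n'<n-1$ and equals $\ell_{n-1,j}\,e_{n,k}$ for $n'=n-1$. This proves \eqref{rad} and determines $\rho_{-1,\tau}$. The coefficients of $t^{n+1}$ and $t^n$ determine the other two:
\begin{equation*}
\rho_{1,\tau}=\frac{\ell_{n,k}}{\ell_{n+1,j}},\qquad
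\rho_{0,\tau}=\frac{\ell_{n,k}}{\ell_{n,j}}\,(d_{n+1,j}-d_{n,k}),\qquad
\rho_{-1,\tau}=\frac{e_{n,k}}{e_{n-1,j}} .
\end{equation*}
The shift $(n,k)\to(n+\sigma,k+\tau)$ sends $(m,p,N)$ to $(m+\sigma-\tau,\,p+\sigma+\tau,\,N+2\sigma)$. The first and last rows of the table are then read from \eqref{lde}. For the middle row, with $\tau=-1,0,1$ in this order,
\begin{align*}
\frac{\ell_{n,k}}{\ell_{n,j}}&=\frac{m+1}{p+a},\quad 1,\quad\frac{p+a+1}{m},\\
\frac{(m+1-\tau)(p+1+\tau)}{N+1}-\frac{mp}{N-1}&=\frac{2p(p+a)}{N^2-1},\quad \frac12+\frac{K^2-a^2}{2(N^2-1)},\quad\frac{2m(m+a)}{N^2-1},
\end{align*}
where we used $m+p=N-1-a$ and $p-m=K$.
\end{proof}

\subsection{Action of $X_1$ and $X_3$}

\begin{prop}\label{prop:X}
With $\rho_{\sigma,\tau}$ as in \eqref{table},
\begin{equation}\label{actX}
X_1J_{n,k}=J_{n,k}-\sum_{\sigma=-1}^1\rho_{\sigma,0}\,J_{n+\sigma,k},\qquad
X_3J_{n,k}=\sum_{\sigma,\tau=-1}^{1}A_\tau\,\rho_{\sigma,\tau}\,J_{n+\sigma,k+\tau},
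\end{equation}
where
\begin{equation}\label{Atau}
A_1=\frac{(k+1)(k+b+c+1)}{K(K+1)},\qquad A_0=\frac12+\frac{c^2-b^2}{2(K^2-1)},\qquad A_{-1}=\frac{(k+b)(k+c)}{K(K-1)} .
\end{equation}
\end{prop}

\begin{proof}
We have $X_1=1-t$ and $X_3=t(1-u)$. The first formula is \eqref{rad} with $\tau=0$. For the second one, the recurrence \eqref{B4} gives $X_3J_{n,k}=\sum_\tau A_\tau\,t\,r_{n,k}(t)\,J^{(b,c)}_{k+\tau}(u)$, and we apply \eqref{rad} to each term with its own value of $\tau$.
\end{proof}

\subsection{Action of $L_3$}

On an energy level, $L_3$ is an affine function of the projection of $X_3$. Its matrix is thus already contained in the middle row of \eqref{table}.

\begin{prop}\label{prop:L3}
One has
\begin{equation}\label{actL3}
L_3J_{n,k}=\gamma_1J_{n,k+1}+\gamma_0J_{n,k}+\gamma_{-1}J_{n,k-1},
\end{equation}
with $\gamma_1=(m+a)(p+a+1)A_1$, $\ \gamma_{-1}=(m+1)\,p\,A_{-1}$ and
\begin{equation*}
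\gamma_0=-\frac{m(p+a+1)(k+b+1)(k+b+c+1)}{K(K+1)}-\frac{(m+a+1)\,p\,k(k+c)}{K(K-1)} .
\end{equation*}
\end{prop}

\begin{proof}
Multiply the image of \eqref{A8} under $1\leftrightarrow3$ by $\pi_n$ on both sides. The left hand side is a commutator with $L$ and disappears. Since $L_3$ preserves $V_n$ and $4\lambda_n-(s+1)(s+3)=1-N^2$, what remains is
\begin{equation}\label{proj}
L_3=\tfrac12(N^2-1)\,\pi_nX_3+\lambda_n-\tfrac12(s+1)(c+1)\qquad\text{on }V_n .
\end{equation}
With \eqref{actX}, this gives \eqref{actL3} and $\gamma_{\pm1}=\frac12(N^2-1)A_{\pm1}\rho_{0,\pm1}$.

To obtain $\gamma_0$ in the stated form, evaluate \eqref{actL3} at the vertex $x=y=0$. All the coefficients of the differential operator $L_3$ vanish there, while $J_{n,k}$ takes the value $(a+1)_m(b+1)_k/(m!\,k!)$. Hence
\begin{equation*}
\gamma_0=-\frac{m(k+b+1)}{(m+a)(k+1)}\,\gamma_1-\frac{(m+a+1)k}{(m+1)(k+b)}\,\gamma_{-1}.\qedhere
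\end{equation*}
\end{proof}

This completes part (iii).

\subsection{Ladder operators}

Replacing an operator $W$ by $[W,L]$ multiplies the components of $WJ_{n,k}$ in $V_{n+1}$, $V_n$, $V_{n-1}$ by $N+1$, $0$, $1-N$ respectively. The same holds for $L_1$, with $k$ and $K$ in place of $n$ and $N$. As in \cite{source}, where the method of \cite{Koo07} is followed, we deduce
\begin{equation}\label{ladder}
\begin{aligned}
\big([[X_1,L],L]+(N-1)[X_1,L]\big)J_{n,k}&=-2(m+1)(p+a+1)\,J_{n+1,k},\\
\big([[X_1,L],L]-(N+1)[X_1,L]\big)J_{n,k}&=-2(m+a)\,p\,J_{n-1,k},\\
\big([[L_3,L_1],L_1]\pm(K\mp1)[L_3,L_1]\big)J_{n,k}&=2K(K\pm1)\,\gamma_{\pm1}\,J_{n,k\pm1}.
\end{aligned}
\end{equation}

\begin{rema}
The vector $|n,k;a,b,c\rangle$ of \cite{source} corresponds to $J_{n,k}$ and has the same norm. In the notation of that paper,
\[
(\alpha^1,\alpha^2,\alpha^3)=(-\rho_{1,0},\,1-\rho_{0,0},\,-\rho_{-1,0}),\qquad(\gamma^1,\gamma^2,\gamma^3)=(\gamma_1,\gamma_0,\gamma_{-1}),
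\]
and $\beta^1,\dots,\beta^9$ are the products $A_\tau\rho_{\sigma,\tau}$, with \eqref{table} read row by row. Three misprints should be kept in mind when comparing. The constant $\frac34$ in $\beta^5$ should be $\frac14$, as in \cite{rank2}; for $a=b=c=n=k=0$ this gives the mean value $\frac13$ of $z$. The closed form of $\alpha^2$ is correct, but is not equal to $-\alpha^1-\alpha^3$ in general. Lastly, the double commutators in the ladder relations carry no factor $4$.
\end{rema}

\subsection{Irreducibility}

\begin{prop}\label{prop:irr}
The $\fJ$-module $\Pi$ is irreducible, and so is each $\fR$-module $V_n$.
\end{prop}

\begin{proof}
Let $M\subset\Pi$ be a submodule containing some $f\ne0$. It is stable under $X_1$ and $X_3$, so it is an ideal and contains $\bar ff$. It is stable under $L$, whose eigenvalues $\lambda_n$ are distinct, so it contains $\pi_0(\bar ff)$. This is the nonzero constant $\langle f,f\rangle/\langle1,1\rangle$. The ideal $M$ is therefore all of $\Pi$.

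Consecutive eigenvalues of $L_1$ on $V_n$ differ by $K+1>0$. A subspace of $V_n$ that is stable under $L_1$ is thus spanned by some of the $J_{n,k}$. Since $\gamma_1>0$ for $k<n$ and $\gamma_{-1}>0$ for $k>0$, stability under $L_3$ forces it to contain all of them or none.
\end{proof}

This is part (iv), and Theorem \ref{main} is proved.

\section{Conclusion}

The identification of $\fJ$ as the dynamical algebra of the generic model on $S^2$ has been reduced to four observations.
\begin{enumerate}
\item Up to additive constants, the $X_i$ and $L_i$ are the scalar products of three $\su$ vectors and one constant null vector. Their relations express the rule for contracting two Levi-Civita symbols.
\item The radial factors of the wavefunctions share one weight. A single recurrence therefore gives the action of both position operators, with each of the nine coefficients of $X_3$ in factorized form.
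\item One defining relation, projected on an energy level, turns the action of $X_3$ into that of $L_3$.
\item A nonzero submodule is an ideal that contains the mean value of a square.
\end{enumerate}
Neither Lemma \ref{lem:vec} nor the last argument depends on the number of variables. They should therefore be of use for the models on higher dimensional spheres, whose study is proposed in \cite{source}.

\appendix

\section{The defining relations of $\fJ$}\label{app:A}

The algebra $\fJ$ of \cite{rank2} has generators $L,L_1,L_3,X_1,X_3$. With the abbreviations $L_2=L-L_1-L_3$ and $X_2=1-X_1-X_3$, its relations are
\begin{align}
[X_1,X_3]&=[L_1,X_1]=[L,L_1]=0,\label{A1}\\
[[L_3,X_1],X_1]&=2X_1X_2,\label{A2}\\
[[L_1,L_3],X_1]&=\{X_2,L_2\}-\{X_3,L_3\}+(a+1)\big((b+1)X_3-(c+1)X_2\big),\label{A3}\\
[[L_3,X_1],L_3]&=\{X_1-X_2,L_3\}-(a+b)\big((b+1)X_1-(a+1)X_2\big),\label{A4}\\
[[L_1,L_3],L_1]&=\{L_3-L_2,L_1\}-(a+1)(b-c)L_1+(b+c)\big((b+1)L_2-(c+1)L_3\big),\label{A5}\\
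[[L,X_1],X_1]&=2X_1(1-X_1),\qquad [[L,X_1],X_3]=-2X_1X_3,\label{A6}\\
[[L,X_1],L_3]&=\{X_1,L_1+L_3\}-\{X_2,L_2+L_3\}-(s+1)\big((b+1)X_1-(a+1)X_2\big),\label{A7}\\
[[L,X_1],L]&=2\{X_1,L\}-2L+2L_1-(s+1)\big((s+3)X_1-(a+1)\big),\label{A8}
\end{align}
together with their images under the exchange $1\leftrightarrow3$, $a\leftrightarrow c$. The remaining defining relations listed in \cite{source} follow from the vanishing commutators by the Jacobi identity. Relation \eqref{A5} and its image, with $L$ central, define the centrally extended Racah algebra $\fR$.

\section{Univariate Jacobi polynomials}\label{app:B}

The following formulas are classical; see \cite[Section 9.8]{KLS} and \cite[Chapter IV]{Szego}. For $\alpha,\beta>-1$, the polynomials $J_q^{(\alpha,\beta)}(u)=P_q^{(\alpha,\beta)}(1-2u)$ are given by
\begin{equation}\label{B1}
J_q^{(\alpha,\beta)}(u)=\frac{(\alpha+1)_q}{q!}\,{}_2F_1(-q,\,q+\alpha+\beta+1;\,\alpha+1;\,u)=(-1)^qJ_q^{(\beta,\alpha)}(1-u).
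\end{equation}
They are orthogonal on $[0,1]$ for the weight $u^\alpha(1-u)^\beta$, with squared norms
\begin{equation}\label{B2}
h_q^{(\alpha,\beta)}=\frac{\Gamma(q+\alpha+1)\Gamma(q+\beta+1)}{(2q+\alpha+\beta+1)\,q!\,\Gamma(q+\alpha+\beta+1)},
\end{equation}
where the denominator is read as $\Gamma(\alpha+\beta+2)$ if $q=0$. For $J_k=J_k^{(b,c)}(u)$, the differential equation and the recurrence relation are
\begin{gather}
u(1-u)J_k''+\big((b+1)(1-u)-(c+1)u\big)J_k'=-k(k+b+c+1)J_k,\label{B3}\\
(1-u)J_k=A_1J_{k+1}+A_0J_k+A_{-1}J_{k-1},\label{B4}
\end{gather}
with the coefficients \eqref{Atau}.

\begin{thebibliography}{99}

\bibitem{KMP13} E.~G. Kalnins, W. Miller Jr. and S. Post, Contractions of 2D 2nd order quantum superintegrable systems and the Askey scheme for hypergeometric orthogonal polynomials, \textit{SIGMA} 9 (2013), 057.

\bibitem{KMP07} E.~G. Kalnins, W. Miller Jr. and S. Post, Wilson polynomials and the generic superintegrable system on the 2-sphere, \textit{J. Phys. A} 40 (2007), 11525.

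\bibitem{GVZ} V.~X. Genest, L. Vinet and A. Zhedanov, Superintegrability in two dimensions and the Racah--Wilson algebra, \textit{Lett. Math. Phys.} 104 (2014); arXiv:1307.5539.

\bibitem{source} N. Cramp\'e, Q. Labriet, L. Morey, S. Tsujimoto, L. Vinet and A. Zhedanov, The dynamical algebra of the generic superintegrable model on the two-sphere, arXiv:2604.26122.

\bibitem{Koo75} T.~H. Koornwinder, Two-variable analogues of the classical orthogonal polynomials, in \textit{Theory and Application of Special Functions}, Academic Press, 1975, 435--495.

\bibitem{rank2} N. Cramp\'e, S. Tsujimoto, L. Vinet and A. Zhedanov, The rank two Jacobi algebra, arXiv:2507.07766.

\bibitem{pentagon} N. Cramp\'e, Q. Labriet, L. Morey, S. Tsujimoto, L. Vinet and A. Zhedanov, Algebraic interpretation of the two-variable Jacobi polynomials on the triangle: the pentagonal way, arXiv:2509.07949.

\bibitem{Iliev17} P. Iliev, The generic quantum superintegrable system on the sphere and Racah operators, \textit{Lett. Math. Phys.} 107 (2017); arXiv:1608.04590.

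\bibitem{Iliev18} P. Iliev, Symmetry algebra for the generic superintegrable system on the sphere, \textit{J. High Energy Phys.} (2018); arXiv:1712.06422.

\bibitem{CGPV} N. Cramp\'e, J. Gaboriaud, L. Poulain d'Andecy and L. Vinet, Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series, arXiv:2105.01086.

\bibitem{CPV} N. Cramp\'e, S. Post and L. Vinet, Realization embeddings of the rank two Racah algebra into the rank two Jacobi algebra, arXiv:2607.29358.

\bibitem{MPP} M. Marriaga, T.~E. P\'erez and M.~A. Pi\~nar, Three term relations for a class of bivariate orthogonal polynomials, arXiv:1603.07230.

\bibitem{CS} E.~U. Condon and G.~H. Shortley, \textit{The Theory of Atomic Spectra}, Cambridge University Press, 1935.

\bibitem{Koo07} T.~H. Koornwinder, The structure relation for Askey--Wilson polynomials, \textit{J. Comput. Appl. Math.} 207 (2007), 214--226.

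\bibitem{KLS} R. Koekoek, P.~A. Lesky and R.~F. Swarttouw, \textit{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th edition, American Mathematical Society, 1975.

\end{thebibliography}
\end{document}
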